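\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BQ}{\mathbb Q}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Lot}{\otimes^{\mathbf L}}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\secat}{\operatorname{secat}}
\newcommand{\msecat}{\operatorname{msecat}}
\newcommand{\relcat}{\operatorname{relcat}}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\MTC}{\operatorname{MTC}}

\begin{document}

\title[Topological complexity and Poincar\'e duality]{Algebraic models for the topological complexity of Poincar\'e duality spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

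\begin{abstract}
Let $X$ be a simply connected rational Poincar\'e duality space, for example a simply connected closed manifold. We prove that its rational topological complexity is the largest $m$ such that, in the minimal model of $X\times X$, the fundamental class is represented in the $m$-th power of the kernel of the diagonal. It therefore equals the module topological complexity, is additive under products, and satisfies the rational form of the Iwase--Sakai conjecture. This extends the theorems of Hess and of F\'elix, Halperin and Lemaire from category to topological complexity, for Poincar\'e duality spaces.

Without duality we show that the rational and module invariants differ by at most one. We also give a simply connected counterexample to the conjecture of Doeraene and El Haouari on the sectional category of retracts.
\end{abstract}

\maketitle

\section{Introduction}

We begin with the two invariants that this paper compares.

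\begin{defin}[see \cite{DE1}]
Let $f\colon Y\to X$ be a map. Replace it by a fibration, let $G_m(f)\to X$ be the fibrewise join of $m+1$ copies of that fibration, and let $\iota_m\colon Y\to G_m(f)$ be the inclusion of the first copy. The \emph{sectional category} $\secat(f)$ is the least $m$ such that $G_m(f)\to X$ has a homotopy section. The \emph{relative category} $\relcat(f)$ is the least $m$ for which there is a homotopy section $\sigma$ with $\sigma f\simeq\iota_m$.
\end{defin}

When $Y$ is a point, both numbers are the Lusternik--Schnirelmann category $\cat(X)$. The case that motivates us is the diagonal $X\to X\times X$. Its sectional category is Farber's \emph{topological complexity} $\TC(X)$ \cite{Farber}, normalized to vanish on a point. Its relative category is the \emph{monoidal topological complexity} $\TC^M(X)$, see \cite{CGV}. Iwase and Sakai conjectured that these two are equal \cite{IS}. More generally, $\TC_r(X)$ is the sectional category of the diagonal $\Delta_r\colon X\to X^r$, for $r\geq2$ \cite{Rudyak}.

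Rational category is well understood. Let $X$ be simply connected of finite type, with rationalization $X_0$ and minimal Sullivan model $R$. F\'elix and Halperin \cite{FH} showed that $\cat(X_0)\leq m$ if and only if $R\to R/(R^+)^{m+1}$ has a homotopy retraction of commutative differential graded algebras (CDGAs). Hess \cite{Hess} proved that a retraction of DGmodules is enough, which makes the problem linear. For Poincar\'e duality spaces, F\'elix, Halperin and Lemaire \cite{FHL} deduced that $\cat(X_0)$ is the largest word length in which the fundamental class can be represented.

For topological complexity, the ideal $R^+$ is replaced by
$$K=\ker\,(R^{\otimes r}\to R),$$
the kernel of the multiplication. Carrasquel \cite{Car} proved a conjecture of Jessup, Murillo and Parent \cite{JMP}: one has $\TC_r(X_0)\leq m$ if and only if $R^{\otimes r}\to R^{\otimes r}/K^{m+1}$ has a homotopy retraction of CDGAs. Asking only for a retraction of DGmodules defines the \emph{module topological complexity} $\MTC_r(X)$, which goes back to \cite{FGKV}. When $H^*(X;\BQ)$ satisfies Poincar\'e duality, we also set
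$$e_r(X)=\max\{m : \text{the fundamental class of $X^r$ has a representative in }K^m\}.$$
Carrasquel, Kahl and Vandembroucq \cite{CKV} proved that $e_r(X)=\MTC_r(X)$.

The missing step is the analogue of Hess's theorem: is $\TC_r(X_0)$ equal to $\MTC_r(X)$? See \cite{JMP,CKV,Car2} for this problem. To our knowledge it has remained open even for closed manifolds. Equality is known for special classes, such as formal spaces \cite{LM}, spaces with finite-dimensional rational homotopy concentrated in odd degrees \cite{JMP}, and certain coformal elliptic spaces \cite{HRV}. For arbitrary maps the module version of sectional category does differ from the rational one, as the examples of \cite{Stanley} show.

One would like to start from a retraction of DGmodules and to turn it into one of CDGAs. Two things stand in the way:
\begin{enumerate}
\item[(A)] the retraction need not be compatible with the projections to $R$, and
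\item[(B)] it need not be multiplicative.
\end{enumerate}
We treat both with the method that Lambrechts and Stanley \cite{LS} devised for models of Poincar\'e embeddings. A DGmodule map into a Poincar\'e duality algebra is determined by its effect in the top degree. It follows that the relevant part of the retraction factors through the top-degree (or shriek) map of the diagonal, and this removes (A). A DGmodule map on a mapping cone is compatible with products as soon as the defect falls in a range where the target vanishes. We use this for (B), measuring the range by a filtration instead of the degree, and producing first a derivation instead of a morphism.

Our main result is the following.

\begin{thm}\label{thm-main}
Let $X$ be a simply connected space such that $H^*(X;\BQ)$ is a Poincar\'e duality algebra, and let $r\geq2$. Then
$$e_r(X)=\MTC_r(X)=\TC_r(X_0)=\relcat(\Delta_r\colon X_0\to X_0^r).$$
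In particular $\TC(X_0)=\MTC_2(X)$ and $\TC^M(X_0)=\TC(X_0)$.
\end{thm}

This applies to all simply connected closed manifolds and to all simply connected rationally elliptic spaces. It reduces the computation of their rational topological complexity to linear algebra in a single degree. The last equality is the Iwase--Sakai conjecture for these rational spaces. Dranishnikov \cite{Dra} had proved that conjecture for connected Lie groups, and for spaces whose topological complexity is large compared with the ratio of dimension to connectivity.

\begin{corol}\label{corol-product}
Let $X$ and $X'$ be as in Theorem \ref{thm-main}.
\begin{enumerate}
\item[\rm(i)] $\TC_r(X_0\times X'_0)=\TC_r(X_0)+\TC_r(X'_0)$.
\item[\rm(ii)] If $X$ and $X'$ have the same formal dimension and there is a map $X\to X'$ of non-zero degree, then $\TC_r(X_0)\geq\TC_r(X'_0)$.
\end{enumerate}
\end{corol}

Taking for $X'$ a sphere in (i) gives the analogue of Ganea's conjecture for the rational topological complexity of these spaces. Product formulas of this kind were known for the module invariant \cite{JMP,Car2}.

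Theorem \ref{thm-main} comes from two statements on a map $f\colon Y\to X$ with a homotopy retraction. As we recall in Section \ref{sec-notation}, such a map has a \emph{standard model} $\varphi\colon A=B\otimes\wedge V\to B$, with kernel $K=B\otimes\wedge^+V$. We write $D(A)$ for the derived category of $A$-DGmodules. The first statement solves (B). It is a fibrewise version of Hess's theorem, and it needs no duality.

\begin{thm}\label{thm-Hess}
Let $f\colon Y\to X$ be a map of simply connected spaces of finite type with a homotopy retraction, and let $m\geq1$. If the inclusion $K^{m+1}\to K$ is zero in $D(A)$, then $\relcat(f_0)\leq m$.
\end{thm}

The target in this hypothesis is $K$, whereas the module invariants only involve the inclusion $K^{m+1}\to A$. The second statement closes this gap, and so solves (A).

\begin{thm}\label{thm-duality}
Let $f\colon Y\to X$ be as in Theorem \ref{thm-Hess}, and let $m\geq 1$. Suppose that $H^*(Y;\BQ)$ and $H^*(X;\BQ)$ are Poincar\'e duality algebras in dimensions $n$ and $N$, with $N\geq2n$. If $H^N(K^{m+1})\to H^N(A)$ is zero, then $K^{m+1}\to K$ is zero in $D(A)$.
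\end{thm}

Without duality we lose at most one unit.

\begin{corol}\label{corol-general}
For every simply connected space $X$ of finite type,
$$\MTC_r(X)\leq\TC_r(X_0)\leq\relcat(\Delta_r\colon X_0\to X_0^r)\leq\MTC_r(X)+1.$$
\end{corol}

We do not decide whether $\TC_r(X_0)=\MTC_r(X)$ for spaces without Poincar\'e duality, and we say nothing about the integral Iwase--Sakai conjecture. However, some hypothesis on $X$ is needed in Theorem \ref{thm-duality}. Doeraene and El Haouari \cite{DE2} conjectured that $\secat(f)=\relcat(f)$ for every map with a homotopy retraction. Proposition \ref{prop-example} disproves this, both integrally and rationally.

The strategy of Theorem \ref{thm-Hess} owes much to Hess's proof and to its exposition in \cite[Section 29]{FHT}, where a bigraded model of the truncated algebra plays the central role. When $Y$ is a point, our two theorems give back the results of \cite{Hess} and \cite{FHL}. Over a general base there are two new difficulties. The differential has a part that does not raise word length, and problem (A), which is empty over a point, appears.

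\medskip
{\bf Plan of the paper.} Section \ref{sec-notation} fixes notation and states Carrasquel's theorem. In Section \ref{sec-res} we build filtered resolutions of the algebras $A/K^{m+1}$. Section \ref{sec-top} deals with top-degree maps and proves Theorem \ref{thm-duality}. Section \ref{sec-CDGA} proves Theorem \ref{thm-Hess}. The results on topological complexity are derived in Section \ref{sec-TC}, and Section \ref{sec-examples} contains the counterexample.

\section{Notation and terminology}\label{sec-notation}

We work over $\BQ$ and refer to \cite{FHT} for Sullivan models and semi-free modules. Spaces have the homotopy type of CW-complexes, and \emph{finite type} refers to rational homology. Suspensions are graded by $(s^pM)^k=M^{p+k}$, and $\#$ denotes the linear dual. The set of morphisms from $M$ to $M'$ in $D(A)$ is written $[M,M']_A$.

We will use the following remark. Suppose that $A^0=\BQ$ and $A^1=0$. Then a DGmodule $A\otimes M$, with $M$ bounded below and $dM\subset A^+\otimes M$, is semi-free, as one sees by filtering $M$ by degree.

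Let $f\colon Y\to X$ be a map of simply connected spaces of finite type with a homotopy retraction. Let $B$ be the minimal model of $Y$, and let $B\to A=B\otimes\wedge V$ be a minimal relative Sullivan model of the retraction. The homotopy fibre of the retraction is simply connected, so $V=V^{\geq2}$, and $V$ has finite type. The map $f$ has a model $\varphi\colon A\to B$ that is the identity on $B$. After replacing each $v\in V$ by $v-\varphi(v)$ we have $\varphi(V)=0$. We call $\varphi$ the \emph{standard model} of $f$. Its kernel is $K=B\otimes\wedge^+V$.

The word length in $V$ is called the \emph{weight}. Since $dK\subset K$, the differential of $A$ splits as $d=d_0+d_+$. Here $d_0$ preserves the weight and extends the differential of $B$, while $d_+$ is $B$-linear and raises the weight. We have $d_0^2=0$, and minimality gives $d_0V\subset B^+\otimes V$. We set
$$L_j=K^j/K^{j+1}=(B\otimes\wedge^jV,d_0).$$
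This is a $B$-DGmodule. Every $B$-DGmodule is regarded as an $A$-DGmodule through $\varphi$.

When an integer $m\geq0$ has been fixed we write
$$G=A/K^{m+1},\qquad u\colon A\to G,\qquad \bar\varphi\colon G\to B$$
for the truncation and the two projections.

\begin{thm}[Carrasquel \cite{Car}]\label{thm-Car}
Let $\pi'\colon C'=A\otimes\wedge W\to G$ be a relative Sullivan model of $u$.
\begin{enumerate}
\item[\rm(i)] $\secat(f_0)\leq m$ if and only if $A\to C'$ has a CDGA retraction.
\item[\rm(ii)] If there is a CDGA retraction $\sigma$ with $\varphi\sigma=\bar\varphi\pi'$, then $\relcat(f_0)\leq m$.
\end{enumerate}
\end{thm}

Part (ii) is the elementary direction of the characterization of relative category in \cite{Car}. Indeed the fat wedge of $f$ has the model $A^{\otimes(m+1)}/K^{\otimes(m+1)}$, and multiplication maps this model to $G$, compatibly with the projections to $B$.

Let $\msecat(f)$ be the least $m$ such that $u$ has a retraction in $D(A)$. Equivalently it is the least $m$ such that $K^{m+1}\to A$ is zero in $D(A)$. By Theorem \ref{thm-Car}(i),
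\begin{equation}\label{equ-chain}
\msecat(f)\leq\secat(f_0)\leq\relcat(f_0).
\end{equation}

For the diagonal $\Delta_r$, the standard model is the multiplication $R^{\otimes r}\to R$. The algebra $B$ is the first factor, and $V$ is spanned by the differences between the generators of the other factors and those of the first. Thus $\MTC_r(X)=\msecat(\Delta_r)$.

\section{Resolutions of truncated algebras}\label{sec-res}

In this section we resolve $G$ by a free $A$-algebra in which we control the weights of the generators. We first treat the case $d=0$, naturally in $V$. Naturality takes care of $d_0$, and $d_+$ is then added by perturbation.

Naturality is expressed by \emph{symmetric sequences}. Such a sequence $\mathsf F$ consists of a finite-dimensional graded representation $\mathsf F(w)$ of the symmetric group $\Sigma_w$ for each weight $w\geq0$. We denote its grading by $q\geq0$ and call it the \emph{resolution degree}; it contributes $-q$ to the cohomological degree. Symmetric sequences form a semisimple symmetric monoidal category. For a $B$-DGmodule $\mathcal V$, the evaluation
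$$\mathsf F\longmapsto\bigoplus_w\mathsf F(w)\otimes_{\Sigma_w}\mathcal V^{\otimes_Bw}$$
is an exact symmetric monoidal functor. Let $\mathsf S$ be the free commutative algebra on one generator with $w=1$ and $q=0$. Its value on $\mathcal V=(B\otimes V,d_0)$ is $(A,d_0)$.

The \emph{level} of an element of weight $w$ and resolution degree $q$ is $w-q$.

\begin{lemma}\label{lemma-natural}
For every $m\geq0$ there is a commutative differential algebra $(\mathsf S\otimes\wedge\mathsf Z,\partial)$ of symmetric sequences, with $\mathsf Z$ in resolution degrees $\geq1$, such that $\partial$ preserves $w$ and lowers $q$ by one, and the projection
$$\pi\colon\mathsf S\otimes\wedge\mathsf Z\to\mathsf S/\mathsf S_{>m}$$
is a quasi-isomorphism. On $\ker\pi$ there is a map $\kappa$, preserving $w$ and raising $q$ by one, with $\partial\kappa+\kappa\partial=\id$ and $\kappa^2=0$. Moreover:
\begin{enumerate}
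\item[\rm(i)] if $m=0$, then $\mathsf Z$ is one generator with $w=q=1$;
\item[\rm(ii)] if $m\geq1$, then $\mathsf Z=\mathsf Z'\oplus\mathsf Z''$, where $\mathsf Z'$ has level $m$ and $\mathsf Z''$ has levels $\geq2m-1$. The submodule $\mathsf P=\mathsf S\otimes(\BQ\oplus\mathsf Z')$ is a subcomplex, $\pi|_{\mathsf P}$ is a quasi-isomorphism, and $\kappa$ preserves $\mathsf P\cap\ker\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $m=0$ take the Koszul complex. Let $m\geq1$, and let $\mathsf P=\mathsf S\otimes(\BQ\oplus\mathsf Z')$ be the minimal free resolution of the $\mathsf S$-module $\mathsf S/\mathsf S_{>m}$. Then $\BQ\oplus\mathsf Z'$ is the homology of the quotient of the Koszul complex by its part of level $>m$. The Koszul complex is exact in positive weights and its differential raises the level by one. Hence $\mathsf Z'$ has level exactly $m$.

Extend $\partial$ to a derivation of $\mathsf S\otimes\wedge\mathsf Z'$. Following Tate \cite{Tate}, for $q=1,2,\ldots$ adjoin generators $\mathsf Z''_{q+1}$ that $\partial$ maps isomorphically onto a space of representatives of $H_q$ of the algebra constructed so far. Assume that the generators of $\mathsf Z''$ already adjoined have levels $\geq2m-1$. Then every monomial of level $\leq2m-1$ either lies in $\mathsf P$ or is one of these generators. So a cycle of resolution degree $q$ and level $\leq2m-1$ has the form $p+z$, with $p\in\mathsf P$ and $z\in\mathsf Z''_q$. Since $\partial z=-\partial p$ was already a boundary before $\mathsf Z''_q$ was adjoined, $z=0$. Then $p$ is a cycle of $\mathsf P$ with $q\geq1$, hence a boundary. Thus $H_q$ lies in levels $\geq2m$, and $\mathsf Z''_{q+1}$ lies in levels $\geq2m-1$.

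Both $\ker\pi$ and $\mathsf P\cap\ker\pi$ are acyclic. By semisimplicity the second is a direct summand of the first as a complex, and we choose a contraction of square zero on each summand.
\end{proof}

Evaluate this resolution on $(B\otimes V,d_0)$. We obtain a graded algebra
$$C=A\otimes\wedge Z$$
with two anticommuting differentials $d_0$ and $\partial$, a projection $\pi\colon C\to G$, and, for $m\geq1$, a submodule $P=A\otimes(\BQ\oplus Z')$. The algebra $B$ has weight and level $0$. The maps $\partial$ and $\kappa$ are $B$-linear, and $\kappa$ anticommutes with $d_0$. The differential $d_0$ preserves $w$ and $q$, and it sends $Z$, $Z'$, $Z''$ into $B^+\otimes Z$, $B^+\otimes Z'$, $B^+\otimes Z''$ respectively.

Two observations will be used repeatedly. First, every element of level $>m$ lies in $\ker\pi$. Second, an element of weight $w$ has degree at least $2w-q\geq w$, so that each degree contains only finitely many weights.

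\begin{lemma}\label{lemma-perturb}
There is a CDGA differential $d$ on $C$, extending that of $A$, such that:
\begin{enumerate}
\item[\rm(i)] $d-d_0$ is $B$-linear and raises the level by at least one;
\item[\rm(ii)] $\pi\colon C\to G$ is a CDGA quasi-isomorphism;
\item[\rm(iii)] $\ker\pi$ has a $B$-linear contracting homotopy $\kappa'$ that lowers the level by at most one and takes values in the ideal generated by $Z$;
\item[\rm(iv)] for $m\geq1$, $P$ is a subDGmodule and $\pi|_P$ is a quasi-isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $D=d_0+\partial$, so that $D\kappa+\kappa D=\id$ on $\ker\pi$. We take $d=D+\tau$, where $\tau=\sum_{k\geq1}\tau_k$ and $\tau_k$ is a $B$-linear derivation raising the weight by $k$. On $V$ let $\tau=d_+$. For $z\in Z$ set
\begin{equation}\label{equ-tau}
\tau_kz=-\kappa\Big(\tau_k\partial z+\sum_{i+j=k}\tau_i\tau_jz\Big).
\end{equation}
This is a definition by induction, first on $k$ and then on the resolution degree of $z$. The same induction shows that $\tau$ raises the level by at least one. Indeed, if $z$ has level $\ell\geq m$, then the argument of $\kappa$ has level $\geq\ell+2$. So it lies in $\ker\pi$, and $\tau_kz$ has level $\geq\ell+1$. The induction also shows that $\tau P\subset P$.

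We check that the $B$-linear derivation $\Theta=d^2$ vanishes. It is zero on $A$. For $z\in Z$,
$$\Theta z=D\tau z+\tau d_0z+(\tau\partial z+\tau^2z),$$
and all the terms lie in $\ker\pi$. Since $\kappa^2=0$, the map $\kappa\tau$ vanishes on $Z$, hence on $B\otimes Z$. Therefore, by \eqref{equ-tau},
$$\kappa\Theta z=\tau z+0-\tau z=0.$$
By linearity $\kappa\Theta$ vanishes on $B\otimes Z$, and in particular on $d_0z$. As $\Theta$ commutes with $d$, we get
$$\Theta z=\kappa D\Theta z=\kappa(\Theta\partial z+\Theta\tau z-\tau\Theta z).$$
Let $\Theta_k$ be the part of $\Theta$ that raises the weight by $k$. The last formula expresses $\Theta_kz$ through the $\Theta_i$ with $i<k$ and the values of $\Theta_k$ on generators of lower resolution degree. So $\Theta=0$ by induction.

The map $\pi$ is a chain map because $dZ\subset\ker\pi$. On $\ker\pi$ consider the $B$-linear chain map
$$\nu=d\kappa+\kappa d=\id+(\tau\kappa+\kappa\tau).$$
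The term in parentheses raises the weight and does not lower the level. Hence $\nu$ is invertible and $\nu^{-1}$ does not lower the level. Then $\kappa'=\kappa\nu^{-1}$ satisfies (iii). It preserves $P\cap\ker\pi$, and (ii) and (iv) follow.
\end{proof}

The case $m=0$ gives the following information on the powers of $K$.

\begin{lemma}\label{lemma-powers}
Let $j\geq1$. In $D(B)$,
\begin{enumerate}
\item[\rm(i)] the map $B\Lot_AK^{j+1}\to B\Lot_AK^j$ is zero, and
\item[\rm(ii)] the map $B\Lot_AK^j\to L_j$, adjoint to the projection, has a section.
\end{enumerate}
Moreover the multiplication $B\Lot_AB\to B$ induces an isomorphism in cohomology in degrees $\leq0$.
\end{lemma}

\begin{proof}
Let $E=A\otimes\wedge Z\to B$ be the resolution for $m=0$. Here $Z=sV$ has level $0$ and lies in degrees $\geq1$. Since $d(\wedge Z)\subset A^+\otimes\wedge Z$, the $A$-DGmodule $E$ is semi-free. The inclusion $B\to E$ is a section of the quasi-isomorphism $E\to B$. Therefore $B\Lot_AK^j$ is represented by the $B$-DGmodule $E^{(j)}=K^j\otimes\wedge Z$, which is the part of $E$ of level $\geq j$.

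The homotopy $\kappa'$ sends $E^{(j+1)}$ into $E^{(j)}$. This proves (i).

For $x\in L_j=B\otimes\wedge^jV$, set $\gamma(x)=x-\kappa'(d_+x)\in E^{(j)}$. From $d(d_+x)=-d_+d_0x$ we obtain
$$d\gamma(x)=d_0x+\kappa'd(d_+x)=d_0x-\kappa'(d_+d_0x)=\gamma(d_0x).$$
So $\gamma$ is a map of $B$-DGmodules. The projection $E^{(j)}\to L_j$ kills $Z$, so $\gamma$ is a section of it. This proves (ii).

Finally $B\Lot_AB=B\otimes\wedge Z$ is a connected CDGA.
\end{proof}

\section{Top-degree maps and DGmodule retractions}\label{sec-top}

This section proves Theorem \ref{thm-duality}, whose hypotheses we assume throughout. We set $c=N-n$. Our tool is the following result of Lambrechts and Stanley.

\begin{prop}[{\cite[Proposition 5.5]{LS}}]\label{prop-LS}
Let $R$ be a CDGA whose cohomology is a connected Poincar\'e duality algebra in dimension $k$. For every $R$-DGmodule $M$, the map
$$H^k\colon[M,R]_R\to\hom(H^k(M),H^k(R))$$
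is an isomorphism.
\end{prop}

In particular there is a \emph{top-degree map}
$$\psi\in[s^{-c}B,A]_A,$$
that is, a morphism inducing an isomorphism in $H^N$. We say that a morphism of $D(A)$ between two $B$-DGmodules is \emph{$B$-linear} if it is the image of a morphism of $D(B)$. The next lemma shows that the self-intersection $\varphi\psi$ has this property, and draws the consequence that we need.

\begin{lemma}\label{lemma-linear}
Let $L$ be a $B$-DGmodule and let $\alpha\in[L,A]_A$. Then $\varphi\alpha\in[L,B]_A$ is $B$-linear.
\end{lemma}

\begin{proof}
By Proposition \ref{prop-LS}, applied to $B$ and to $A$, both $[L,s^{-c}B]_B$ and $[L,A]_A$ are identified with $\#H^N(L)$ by the functor $H^N$. Hence $\alpha=\psi\lambda$ for some $\lambda\in[L,s^{-c}B]_B$.

It remains to see that $\varphi\psi$ is $B$-linear. By adjunction and Proposition \ref{prop-LS},
\begin{align*}
[s^{-c}B,B]_B&\cong\#H^{n-c}(B),\\
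[s^{-c}B,B]_A&\cong[s^{-c}(B\Lot_AB),B]_B\cong\#H^{n-c}(B\Lot_AB).
\end{align*}
The natural map from the first group to the second is dual to the multiplication. Since $n-c=2n-N\leq0$, it is an isomorphism by Lemma \ref{lemma-powers}.
\end{proof}

We can now remove difficulty (A).

\begin{lemma}\label{lemma-compatible}
Let $m\geq1$. Every retraction $\eta\in[G,A]_A$ of $u$ satisfies $\varphi\eta=\bar\varphi$ in $D(A)$.
\end{lemma}

\begin{proof}
Set $\delta=\varphi\eta-\bar\varphi\in[G,B]_A$, so that $\delta u=0$. Let $i\colon L_m\to G$ be the inclusion and $p\colon K^m\to L_m$ the projection.

We first show that $\delta i=0$. Since $m\geq1$ we have $\bar\varphi i=0$, so $\delta i=\varphi(\eta i)$. By Lemma \ref{lemma-linear} this is the image of some $\beta\in[L_m,B]_B$. The composite $ip$ is the restriction of $u$, so $\delta ip=0$. By adjunction the composite
$$B\Lot_AK^m\longrightarrow L_m\stackrel{\beta}{\longrightarrow}B$$
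is zero in $D(B)$. Lemma \ref{lemma-powers}(ii) gives $\beta=0$.

Next let $b\colon G\to sK^{m+1}$ be the connecting morphism. Since $\delta u=0$, we can write $\delta=\delta'b$ with $\delta'\in[sK^{m+1},B]_A$. The composite $bi$ is the connecting morphism of the sequence $K^{m+1}\to K^m\to L_m$, and $\delta'bi=0$. Hence $\delta'$ extends over $sK^m$. By adjunction and Lemma \ref{lemma-powers}(i), every morphism $sK^m\to B$ of $D(A)$ restricts to zero on $sK^{m+1}$. So $\delta'=0$ and $\delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-duality}]
By Proposition \ref{prop-LS}, the inclusion $K^{m+1}\to A$ is zero in $D(A)$. Thus $u$ has a retraction $\eta$, and $\bar\varphi=\varphi\eta$ by Lemma \ref{lemma-compatible}. In particular the composite of $\bar\varphi$ with the connecting morphism $B\to sK$ is zero. By naturality of connecting morphisms, this composite equals
$$G\stackrel{b}{\longrightarrow}sK^{m+1}\longrightarrow sK.$$
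The second arrow therefore factors through $sK^{m+1}\to sA$, which is zero.
\end{proof}

\section{From DGmodule retractions to CDGA retractions}\label{sec-CDGA}

We now prove Theorem \ref{thm-Hess}. No duality is assumed in this section. We fix $m\geq1$, we suppose that $K^{m+1}\to K$ is zero in $D(A)$, and we keep the notation $C$, $P$, $Z'$, $Z''$ of Section \ref{sec-res}. The proof has three steps.
\begin{enumerate}
\item The hypothesis gives a DGmodule retraction $\eta\colon P\to A$ that sends the generators $Z'$ into $K$.
\item The DGmodule map $u\eta-\pi\colon P\to G$ extends to a derivation. The defect lies in $K^m\cdot K$, which vanishes in $G$.
\item On a minimal model, this derivation has only negative eigenvalues transversally to $A$. Projecting along them gives a CDGA retraction.
\end{enumerate}
Geometrically, the derivation is a vertical vector field that contracts each fibre, and its zeros form the section that we are looking for.

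\begin{lemma}\label{lemma-eta}
There is a map of $A$-DGmodules $\eta\colon P\to A$ with $\eta(1)=1$ and $\eta(Z')\subset K$.
\end{lemma}

\begin{proof}
The quotient $Q=P/A=A\otimes Z'$ satisfies $dZ'\subset A^+\otimes Z'$, by Lemma \ref{lemma-perturb}(i). So it is semi-free. The DGmodule $P$ is the mapping cone of a map $t\colon s^{-1}Q\to A$. The image of $t$ lies in $K^{m+1}$, because the $A$-component of $dZ'$ has level $>m$. By hypothesis $t$ is null-homotopic as a map into $K$. A null-homotopy is the same thing as an extension $\eta$ of $\id_A$ to the cone with $\eta(Z')\subset K$.
\end{proof}

\begin{lemma}\label{lemma-derivation}
There is a derivation $\theta_0\colon C\to G$ along $\pi$, of degree $0$, that commutes with the differentials, vanishes on $A$, takes values in $K/K^{m+1}$, and satisfies
$$\theta_0|_P=u\eta-\pi|_P.$$
\end{lemma}

\begin{proof}
Define the derivation on generators by $\theta_0(A)=0$, $\theta_0(Z'')=0$, and $\theta_0(z)=u\eta(z)$ for $z\in Z'$. Since $\pi(Z)=0$, it kills every monomial that has a factor in $Z''$ or at least two factors in $Z$. On $P$ it agrees with the chain map $u\eta-\pi$. Its values lie in $K/K^{m+1}$.

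It suffices to check $d\theta_0=\theta_0d$ on generators. On $A$ and $Z'$ this holds because $P$ is a subcomplex. Let $z\in Z''$. Then $d_0z\in B\otimes Z''$ is killed by $\theta_0$, and $(d-d_0)z$ has level $\geq2m$. The only monomials of level $\geq2m$ on which $\theta_0$ could be non-zero have the form $az'$ with $a\in A$ and $z'\in Z'$. As $z'$ has level $m$, we have $a\in K^m$. Hence
$$\theta_0(az')=u(a\,\eta(z'))\in u(K^m\cdot K)=0.$$
So $\theta_0dz=0=d\theta_0z$.
\end{proof}

Let $\pi'\colon C'=A\otimes\wedge W\to G$ be a \emph{minimal} relative Sullivan model of $u$. Its fibre $\wedge W=\BQ\otimes_AC'$ is a minimal Sullivan algebra with cohomology
$$H(\BQ\Lot_AG)=H(\BQ\otimes_AP)=\BQ\oplus Z'.$$
The space $Z'$ has finite type and lies in degrees $\geq2m+1$. Thus $W$ has finite type and $W=W^{\geq2}$, and every $(C')^k$ is finite-dimensional. Set $K'=\ker(\bar\varphi\pi')$.

\begin{lemma}\label{lemma-lift}
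There is a derivation $\theta$ of $C'$, of degree $0$, that commutes with $d$, vanishes on $A$, takes values in $K'$, and induces multiplication by $-1$ on $H^{>0}(\wedge W)$.
\end{lemma}

\begin{proof}
Since $\pi$ is a surjective quasi-isomorphism, there is a CDGA map $g\colon C'\to C$ under $A$ with $\pi g=\pi'$. It is a quasi-isomorphism, and $\theta_0g$ is a derivation $C'\to K/K^{m+1}$ vanishing on $A$.

Derivations that vanish on $A$ and commute with $d$ correspond to DGmodule maps out of the semi-free $C'$-DGmodule $C'\otimes W$ of relative K\"ahler differentials. The map $\pi'\colon K'\to K/K^{m+1}$ is a surjective quasi-isomorphism of $C'$-DGmodules. So $\theta_0g$ lifts to a derivation $\theta\colon C'\to K'$ with $\pi'\theta=\theta_0g$.

The map $\theta$ is $A$-linear. In $D(A)$ identify $C'$, $C$ and $P$ with $G$, by means of $\pi'$ and $\pi$. By Lemma \ref{lemma-derivation}, $\theta$ then becomes $u\eta-\id$. Hence $\theta+\id$ factors through $A$ in $D(A)$. Applying $\BQ\Lot_A-$, we find that the endomorphism of $H(\wedge W)$ induced by $\theta+\id$ factors through $\BQ$. It is therefore zero in positive degrees.
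\end{proof}

\begin{lemma}\label{lemma-eigen}
The eigenvalues of $\theta$ on $C'$ are non-positive integers, and the generalized eigenspace of $0$ is $A$.
\end{lemma}

\begin{proof}
The derivation induced on $\wedge W$ preserves each subalgebra $\wedge W^{<k}$. It acts compatibly on the exact sequence
$$H^k(\wedge W)\longrightarrow W^k\longrightarrow H^{k+1}(\wedge W^{<k}),$$
where $W^k$ is viewed as a space of indecomposables. Suppose that the eigenvalues on $W^{<k}$ are negative integers. Eigenvalues add under products, so the same is true on $\wedge^+W^{<k}$, and hence on the right-hand term. On the left-hand term the only eigenvalue is $-1$. By induction, all eigenvalues on $W$ and on $\wedge^+W$ are negative integers.

Now filter $C'$ by the ideals $A^{\geq j}\otimes\wedge W$. On the quotients $A^j\otimes\wedge W$, the map $\theta$ acts through the second factor. So its eigenvalues are non-positive integers, and the multiplicity of $0$ on $(C')^k$ is $\dim A^k$. Since $\theta(A)=0$, the lemma follows.
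\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-Hess}]
Let $J\subset C'$ be the sum of the generalized eigenspaces of $\theta$ for the negative eigenvalues. By Lemma \ref{lemma-eigen}, $C'=A\oplus J$. Since $\theta$ is a derivation commuting with $d$, the subspace $J$ is a differential ideal. The projection $\sigma\colon C'\to A$ along $J$ is thus a CDGA retraction. Moreover $J\subset\theta(C')\subset K'$, so that $\varphi\sigma=\bar\varphi\pi'$. We conclude by Theorem \ref{thm-Car}(ii).
\end{proof}

\section{Rational topological complexity}\label{sec-TC}

We apply the preceding results to the standard model $A=R^{\otimes r}\to R=B$ of the diagonal.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $n$ be the formal dimension of $X$. If $n=0$ then $X_0$ is contractible and all four numbers are zero. Assume that $n>0$, and set $N=rn\geq2n$ and $e=e_r(X)$.

The number $e$ is finite because $K^j$ lies in degrees $\geq2j$. It is at least $1$ because $H^N(R)=0$. The map $H^N(K^j)\to H^N(A)$ is non-zero for $j\leq e$ and zero for $j>e$. In particular $e\leq\MTC_r(X)$.

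By Theorem \ref{thm-duality}, the inclusion $K^{e+1}\to K$ is zero in $D(A)$. By Theorem \ref{thm-Hess}, the diagonal of $X_0$ has relative category at most $e$. Together with \eqref{equ-chain} this gives
$$e\leq\MTC_r(X)\leq\TC_r(X_0)\leq\relcat(\Delta_r\colon X_0\to X_0^r)\leq e.\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{corol-product}]
By Theorem \ref{thm-main} it is enough to prove both statements for $e_r$. Let $K_1\subset A_1$ and $K_2\subset A_2$ be the ideals associated with $X$ and $X'$, and put $a=e_r(X)$ and $a'=e_r(X')$.

(i) The ideal associated with $X\times X'$ is $K=K_1\otimes A_2+A_1\otimes K_2$. The product of representatives of the two fundamental classes in $K_1^a$ and $K_2^{a'}$ lies in $K^{a+a'}$. So $e_r(X\times X')\geq a+a'$. Conversely, the fundamental classes survive in $A_1/K_1^{a+1}$ and in $A_2/K_2^{a'+1}$. Their product therefore survives in the tensor product of these two quotients, in which $K^{a+a'+1}$ maps to zero. So $e_r(X\times X')\leq a+a'$.

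(ii) A model of the map induces a CDGA map $A_2\to A_1$. It sends $K_2$ into $K_1$, and it sends the fundamental class to a non-zero multiple of the fundamental class. Hence $a\geq a'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corol-general}]
In view of \eqref{equ-chain}, only the last inequality needs a proof. Suppose that $K^{m+1}\to A$ is zero in $D(A)$, and consider the triangle
$$K\Lot_AK^{m+1}\longrightarrow K^{m+1}\longrightarrow B\Lot_AK^{m+1}.$$
By Lemma \ref{lemma-powers}(i), the second arrow vanishes on $K^{m+2}$. So the inclusion $K^{m+2}\to K$ factors through the multiplication $K\Lot_AK^{m+1}\to K$. This multiplication is obtained by tensoring $K^{m+1}\to A$ with $K$, so it is zero. Theorem \ref{thm-Hess} now bounds the relative category by $m+1$.
\end{proof}

\section{A retract whose sectional and relative categories differ}\label{sec-examples}

We end by showing that the duality hypothesis on $X$ cannot be removed from Theorem \ref{thm-duality}. Let $h\colon S^5\to\CP^2$ be the Hopf map, and let $j_2$ and $j_5$ be the inclusions of the two spheres in $S^2\times S^5$. Set
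$$X=(S^2\times S^5)\vee\CP^2\qquad\text{and}\qquad f=j_5-h\colon S^5\to X.$$

\begin{prop}\label{prop-example}
The map $f$ has a homotopy retraction, and
$$\secat(f)=\secat(f_0)=2,\qquad\relcat(f)=\relcat(f_0)=3.$$
\end{prop}

\begin{proof}
Collapsing $\CP^2$ and projecting to $S^5$ gives a homotopy retraction. We have $\secat(f)\leq\cat(X)=2$, and likewise for $f_0$.

The space $X$ is obtained from $S^2\vee S^5\vee\CP^2$ by attaching a $7$-cell along the Whitehead product $[j_5,j_2]$. Coning off $j_5-h$ cancels the sphere $S^5$ and identifies $j_5$ with $h$. Hence the homotopy cofibre of $f$ is
$$(S^2\vee\CP^2)\cup_{[h,j_2]}e^7.$$
This is the space of Lemaire and Sigrist \cite{LSig}, whose rational category is $3$. Its ordinary category is then at least $3$ as well.

By \cite{DE1}, the relative category of a map is at least the category of its homotopy cofibre, and at most its sectional category plus one. All four values follow.
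\end{proof}

For this map, $K^3\to A$ is zero in $D(A)$ by \eqref{equ-chain}, whereas $K^3\to K$ is not zero, by Theorem \ref{thm-Hess}. So difficulty (A) really occurs, even when the source of $f$ is a sphere.

\begin{thebibliography}{99}

\bibitem{Car} J.G. Carrasquel-Vera, \emph{The rational sectional category of certain maps}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 17 (2017) 805--813.

\bibitem{Car2} J.G. Carrasquel-Vera, \emph{The Ganea conjecture for rational approximations of sectional category}, J. Pure Appl. Algebra 220 (2016) 1310--1315.

\bibitem{CGV} J.G. Carrasquel-Vera, J.M. Garc\'{\i}a-Calcines, L. Vandembroucq, \emph{Relative category and monoidal topological complexity}, Topology Appl. 171 (2014) 41--53.

\bibitem{CKV} J.G. Carrasquel-Vera, T. Kahl, L. Vandembroucq, \emph{Rational approximations of sectional category and Poincar\'e duality}, Proc. Amer. Math. Soc. 144 (2016) 909--915.

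\bibitem{DE1} J.-P. Doeraene, M. El Haouari, \emph{Up-to-one approximations of sectional category and topological complexity}, Topology Appl. 160 (2013) 766--783.

\bibitem{DE2} J.-P. Doeraene, M. El Haouari, \emph{When does secat equal relcat?}, Bull. Belg. Math. Soc. Simon Stevin 20 (2013) 769--776.

\bibitem{Dra} A. Dranishnikov, \emph{Topological complexity of wedges and covering maps}, Proc. Amer. Math. Soc. 142 (2014) 4365--4376.

\bibitem{Farber} M. Farber, \emph{Topological complexity of motion planning}, Discrete Comput. Geom. 29 (2003) 211--221.

\bibitem{FH} Y. F\'elix, S. Halperin, \emph{Rational L.-S. category and its applications}, Trans. Amer. Math. Soc. 273 (1982) 1--38.

\bibitem{FHL} Y. F\'elix, S. Halperin, J.-M. Lemaire, \emph{The rational LS category of products and of Poincar\'e duality complexes}, Topology 37 (1998) 749--756.

\bibitem{FHT} Y. F\'elix, S. Halperin, J.-C. Thomas, \emph{Rational Homotopy Theory}, Graduate Texts in Mathematics 205, Springer (2001).

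\bibitem{FGKV} L. Fern\'andez Su\'arez, P. Ghienne, T. Kahl, L. Vandembroucq, \emph{Joins of DGA modules and sectional category}, Algebr. Geom. Topol. 6 (2006) 119--144.

\bibitem{HRV} S. Hamoun, Y. Rami, L. Vandembroucq, \emph{On the rational topological complexity of coformal elliptic spaces}, J. Pure Appl. Algebra 227 (2023).

\bibitem{Hess} K. Hess, \emph{A proof of Ganea's conjecture for rational spaces}, Topology 30 (1991) 205--214.

\bibitem{IS} N. Iwase, M. Sakai, \emph{Topological complexity is a fibrewise L-S category}, Topology Appl. 157 (2010) 10--21; erratum, ibid. 159 (2012) 2810--2813.

\bibitem{JMP} B. Jessup, A. Murillo, P.-E. Parent, \emph{Rational topological complexity}, Algebr. Geom. Topol. 12 (2012) 1789--1801.

\bibitem{LS} P. Lambrechts, D. Stanley, \emph{Algebraic models of Poincar\'e embeddings}, Algebr. Geom. Topol. 5 (2005) 135--182.

\bibitem{LM} L. Lechuga, A. Murillo, \emph{Topological complexity of formal spaces}, in: Topology and Robotics, Contemp. Math. 438 (2007) 105--114.

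\bibitem{LSig} J.-M. Lemaire, F. Sigrist, \emph{Sur les invariants d'homotopie rationnelle li\'es \`a la L.S. cat\'egorie}, Comment. Math. Helv. 56 (1981) 103--122.

\bibitem{Rudyak} Y.B. Rudyak, \emph{On higher analogs of topological complexity}, Topology Appl. 157 (2010) 916--920.

\bibitem{Stanley} D. Stanley, \emph{The sectional category of spherical fibrations}, Proc. Amer. Math. Soc. 128 (2000) 3137--3143.

\bibitem{Tate} J. Tate, \emph{Homology of Noetherian rings and local rings}, Illinois J. Math. 1 (1957) 14--27.

\end{thebibliography}

\end{document}
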